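# Uniqueness and simplicity of C\*-symbolic crossed products by taking powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Matsumoto's uniqueness and simplicity theorem for C\*-symbolic crossed products. One matrix identity shows that a representation which is faithful on the coefficient algebra preserves the norm of a polynomial of degree $k$ up to a factor $\sqrt{2k+1}$. Taking powers removes the factor. The proof uses no gauge action, fixed point algebra or conditional expectation. We also deduce Matsumoto's description of the ideals, and prove directly his theorem on the fixed point algebras of the rotation Cuntz algebras.

## 1. The theorem

Homomorphisms preserve adjoints, and ideals are closed and two-sided.

A *C\*-symbolic dynamical system* [M] consists of a unital C\*-algebra $A$ and a finite family $(\rho_\alpha)_{\alpha\in\Sigma}$ of endomorphisms of $A$, not necessarily unital. The projections $\rho_\alpha(1)$ are required to be nonzero and to generate $A$ as an ideal, and $\bigcap_\alpha\ker\rho_\alpha=0$. Its crossed product $\mathcal O=A\rtimes_\rho\Lambda$ is the universal C\*-algebra generated by a unital copy of $A$ and partial isometries $S_\alpha$ with

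$$
\sum_{\alpha}S_\alpha S_\alpha^*=1,\qquad S_\alpha^*bS_\alpha=\rho_\alpha(b),\qquad bS_\alpha S_\alpha^*=S_\alpha S_\alpha^*b\qquad(b\in A). \tag{1}
$$

For a word $\mu=\mu_1\cdots\mu_n$ over $\Sigma$, put

$$
S_\mu=S_{\mu_1}\cdots S_{\mu_n},\qquad \rho_\mu=\rho_{\mu_n}\circ\cdots\circ\rho_{\mu_1},\qquad e_\mu=\rho_\mu(1).
$$

The empty word has $S_\mu=1$. We allow all words, since those not admissible for the subshift $\Lambda$ have $S_\mu=0$. Let $\mathcal D$ be the C\*-algebra generated by all $S_\mu bS_\mu^*$ with $b\in A$, and let $\phi^m(x)=\sum_{|\mu|=m}S_\mu xS_\mu^*$.

**Condition (I)** [M, §3]. There are C\*-subalgebras $1\in A_0\subset A_1\subset\cdots$ of $A$, with dense union $A_\infty$ and with $\rho_\alpha(A_l)\subset A_{l+1}$, such that the following holds. For all $1\le r\le l$ there is a projection $q=q_r^l\in\mathcal D$ that commutes with $A_l$ and satisfies

* (I.1) $qb\neq0$ for every nonzero $b\in A_l$;
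* (I.2) $q\,\phi^m(q)=0$ for $1\le m\le r$.

The main theorem of [M] (Theorems 3.8 and 3.9, with Corollaries 3.10 and 3.11) is the following.

**Theorem 1.** *Assume condition* (I).

(a) *Every homomorphism $\pi:\mathcal O\to B$ into a C\*-algebra that is injective on $A$ is injective. Equivalently, every nonzero ideal of $\mathcal O$ has nonzero intersection with $A$.*

(b) *Every C\*-algebra generated by a unital copy of $A$ and partial isometries satisfying* (1) *is canonically isomorphic to $\mathcal O$.*

(c) *If $A$ has no nontrivial ideal invariant under $\sum_\alpha\rho_\alpha$, then $\mathcal O$ is simple.*

### Previous proofs

The standard method goes back to Cuntz [C] and Cuntz–Krieger [CK]. Kajiwara, Pinzari and Watatani [KPW] extended it to "(I)-free" Hilbert bimodules, and Matsumoto notes that his argument is close to theirs. It has five parts.

1. Construct the gauge action of the circle and identify its fixed point algebra, the core.
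2. Show that $\pi$ is injective on the core.
3. Build projections that asymptotically commute with the core, asymptotically preserve its norm, and annihilate terms of nonzero degree.
4. Deduce that the conditional expectation onto the core descends to $\pi(\mathcal O)$.
5. Conclude from the faithfulness of that expectation.

This is the simplest earlier proof of Theorem 1 that I know. Eryüzlü and Tomforde [ET] use the same scheme, with nonreturning vectors in place of projections, for general C\*-correspondences satisfying their Condition (S).

Other results cover wider classes with heavier tools. Kwaśniewski [K] and Carlsen–Kwaśniewski–Ortega [CKO] obtain uniqueness from topological freeness of a dual system on a spectrum. Schweizer [S] and Mukohara–Suzuki [MS] characterize simplicity of Cuntz–Pimsner algebras. The latter use stabilization, gauge-invariant uniqueness and crossed products by $\mathbb Z$.

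### What is new

The contribution is the proof in Section 2, which has exactly Matsumoto's hypotheses and conclusions. To a polynomial $x$ of degree at most $k$ we attach a finite matrix $a$ over $A$, independent of $\pi$, and prove

$$
\|a\|\le\|\pi(x)\|\le\|x\|\le\sqrt{2k+1}\,\|a\|. \tag{2}
$$

The classical proof isolates the degree-zero part of $x$, and needs a faithful expectation to recover the information it discarded. The matrix $a$ keeps all of $x$. As a result, parts 1, 4 and 5 disappear, and part 3 is replaced by one exact identity. Of part 2, only the diagonal case remains, because the hypothesis places $q$ in $\mathcal D$.

Beyond the C\*-identity, the proof needs only the basic facts that homomorphisms of C\*-algebras are contractive with closed range, and that injective ones are isometric.

Two ingredients are borrowed. Using $q$ to annihilate $qS_\gamma q$ is the idea of [C, CK]. Removing a polynomial factor by taking powers is a familiar device, for instance in connection with Haagerup's inequality [H]. I have not found (2), or this route to a Cuntz–Krieger uniqueness theorem, in the literature.

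Sections 3 and 4 treat two further theorems of [M]. They are not needed for Theorem 1.

## 2. Proof of Theorem 1

The projections $S_\alpha S_\alpha^*$ sum to $1$, so they are orthogonal. Also $bS_\alpha=S_\alpha S_\alpha^*bS_\alpha=S_\alpha\rho_\alpha(b)$ for $b\in A$. By induction,

$$
bS_\mu=S_\mu\rho_\mu(b),\qquad S_\mu^*S_\nu=\delta_{\mu\nu}e_\mu\ \text{ if }|\mu|=|\nu|,\qquad \sum_{|\mu|=n}S_\mu S_\mu^*=1. \tag{3}
$$

In particular $S_\mu=S_\mu e_\mu$. Let $\pi:\mathcal O\to B$ be a homomorphism that is injective on $A$.

**Step 1: $\pi$ is injective on $\mathcal D$.** Let $\mathcal D_n$ be the range of the homomorphism

$$
\bigoplus_{|\mu|=n}e_\mu Ae_\mu\to\mathcal O,\qquad (b_\mu)\mapsto d=\sum_{|\mu|=n}S_\mu b_\mu S_\mu^*.
$$

Since $b_\mu=S_\mu^*dS_\mu$, the equation $\pi(d)=0$ forces every $b_\mu=0$. So $\pi$ is isometric on $\mathcal D_n$. The identity $b=\sum_\alpha S_\alpha\rho_\alpha(b)S_\alpha^*$ gives $\mathcal D_n\subset\mathcal D_{n+1}$. The union of these algebras is dense in $\mathcal D$, so $\pi$ is isometric on $\mathcal D$.

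**Step 2: the matrix of a polynomial.** For $k\ge1$, let $P_k$ be the linear span of all products of elements of $A_\infty$ and at most $k$ factors $S_\alpha$ or $S_\alpha^*$, in any order. Then $P_k^*=P_k$, $P_kP_m\subset P_{k+m}$, and $\bigcup_kP_k$ is dense in $\mathcal O$.

Fix $x\in P_k$ and form the row matrices

$$
W=(S_\nu)_{|\nu|=k},\qquad R=(S_\mu)_{0\le|\mu|\le2k}.
$$

By (3), $WW^*=1$ and $RR^*=(2k+1)1$.

Multiply a term $S_\mu b$, with $b\in A_\infty$, on the left by an element of $A_\infty$, by $S_\alpha$, or (if $\mu$ is nonempty) by $S_\alpha^*$. By (3), the result is a term of the same form, with the word length changed by $0$, $+1$ or $-1$ respectively. If we start at length $k$ and make at most $k$ changes, we never exceed length $2k$ and never apply $S_\alpha^*$ to the empty word. Hence

$$
xS_\nu=\sum_{|\mu|\le2k}S_\mu a_{\mu\nu}\quad(|\nu|=k),\qquad\text{that is,}\qquad xW=Ra,
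$$

for some rectangular matrix $a$ over $A_\infty$. As $S_\mu=S_\mu e_\mu$, we may assume $a_{\mu\nu}=e_\mu a_{\mu\nu}$. From $x=RaW^*$ we get

$$
\|x\|\le\sqrt{2k+1}\,\|a\|. \tag{4}
$$

**Step 3: the lower bound.** Choose $l\ge2k$ so that $A_l$ contains the entries of $a$. It also contains $e_\mu$ for $|\mu|\le2k$. Put $q=q_{2k}^l$. For $1\le|\gamma|\le2k$, (I.2) gives

$$
0=q\,\phi^{|\gamma|}(q)S_\gamma=qS_\gamma qe_\gamma=qS_\gamma q.
$$

Let $\mu\ne\nu$ be words of length at most $2k$. Then $S_\mu^*S_\nu$ equals $e_\mu S_\gamma$ if $\nu=\mu\gamma$, equals $S_\gamma^*e_\nu$ if $\mu=\nu\gamma$, and is $0$ otherwise. In all cases $qS_\mu^*S_\nu q=0$. Thus $qR^*Rq=\operatorname{diag}(qe_\mu)$, where $q$ multiplies matrices entrywise. Since $xWq=Raq=Rqa$, we obtain

$$
(xWq)^*(xWq)=a^*\operatorname{diag}(qe_\mu)\,a=q\,a^*a.
$$

The map $b\mapsto\pi(qb)$ is a homomorphism on $A_l$. It is injective by (I.1) and Step 1, because $qb\in\mathcal D$. Applied entrywise, it is therefore isometric on square matrices over $A_l$. Hence

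$$
\|a\|^2=\|\pi(q\,a^*a)\|=\|\pi(xWq)\|^2\le\|\pi(x)\|^2. \tag{5}
$$

**Step 4: take powers.** By (4) and (5), $\|x\|\le\sqrt{2k+1}\,\|\pi(x)\|$ for every $k$ and every $x\in P_k$. Apply this to $(x^*x)^n\in P_{2nk}$:

$$
\|x\|^{2n}\le\sqrt{4nk+1}\;\|\pi(x)\|^{2n}.
$$

Taking $2n$-th roots and letting $n\to\infty$ gives $\|x\|\le\|\pi(x)\|$. By density, $\pi$ is isometric. This proves (a); the statement about ideals follows by taking $\pi$ to be a quotient map.

For (b), apply (a) to the surjection given by the universal property. For (c), let $I$ be a nonzero ideal of $\mathcal O$. By (a), $I\cap A$ is a nonzero ideal of $A$. It is invariant under every $\rho_\alpha$, since $\rho_\alpha(b)=S_\alpha^*bS_\alpha$. So it equals $A$, and $1\in I$. ∎

## 3. The ideals

Call an ideal $J$ of $A$ *invariant and saturated* if

$$
b\in J\iff\rho_\alpha(b)\in J\text{ for all }\alpha.
$$

For such a $J\neq A$, the maps $\rho_\alpha$ with $e_\alpha\notin J$ induce a C\*-symbolic dynamical system on $A/J$. Write $\mathcal O_J$ for its crossed product. *Condition* (II) says that all these quotient systems satisfy (I).

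**Corollary 2** ([M, Theorem 4.9]). *Under condition* (II), *the map $I\mapsto I\cap A$ is a bijection from the ideals of $\mathcal O$ onto the invariant saturated ideals of $A$. Its inverse sends $J$ to the ideal of $\mathcal O$ generated by $J$.*

*Proof.* The identities $\rho_\alpha(b)=S_\alpha^*bS_\alpha$ and $b=\sum_\alpha S_\alpha\rho_\alpha(b)S_\alpha^*$ show that $I\cap A$ is invariant and saturated. It equals $A$ exactly when $I=\mathcal O$.

Let $J\ne A$ be invariant and saturated. Universality gives a homomorphism $p:\mathcal O\to\mathcal O_J$ extending $A\to A/J$. It sends $S_\alpha$ to $0$ if $e_\alpha\in J$, and to the corresponding generator otherwise. Thus $\ker p\cap A=J$.

Now let $I$ be any ideal with $I\cap A=J$. It contains each $S_\alpha$ with $e_\alpha\in J$. So the quotient map $\mathcal O\to\mathcal O/I$ factors as $\pi\circ p$, where $\pi:\mathcal O_J\to\mathcal O/I$ is injective on $A/J$. By Theorem 1, $\pi$ is injective, and $I=\ker p$. This applies in particular to the ideal generated by $J$, which lies between $J$ and $\ker p$. ∎

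## 4. The rotation examples

Let $\mathbb T=\mathbb R/\mathbb Z$, $N\ge2$ and $\theta_1,\dots,\theta_N\in\mathbb R$. Take $A=C(\mathbb T)$ and $\rho_j(f)(t)=f(t+\theta_j)$. The gauge fixed point algebra $\mathcal F$ is the closure of $\bigcup_k\mathcal F_k$, where

$$
\mathcal F_k=\Big\{\sum_{|\mu|=|\nu|=k}S_\mu f_{\mu\nu}S_\nu^*:\ f_{\mu\nu}\in C(\mathbb T)\Big\}\cong C(\mathbb T,M_{N^k}).
$$

By (3), the inclusion $\mathcal F_k\subset\mathcal F_{k+1}$ is $h\mapsto\bigoplus_{j=1}^Nh(\cdot+\theta_j)$. So $\mathcal F$ is an A$\mathbb T$-algebra. The formula $\tau(h)=\int_{\mathbb T}\operatorname{tr}h(t)\,dt$, with $\operatorname{tr}$ the normalized trace, defines a tracial state on it.

**Theorem 3** ([M, Theorem 9.4 and the note after it]). *The following are equivalent:*

1. *some difference $\theta_j-\theta_{j'}$ is irrational;*
2. *$\mathcal F$ is simple;*
3. *$\mathcal F$ has real rank zero, that is, every self-adjoint element is a limit of self-adjoint elements with finite spectrum;*
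4. *$\mathcal F$ has a unique tracial state.*

Matsumoto writes $\mathcal F$ as a crossed product of a UHF algebra and invokes two results of Kishimoto. We derive (2), (3) and (4) directly from one estimate. The Fourier computation is Matsumoto's. The treatment of real rank specializes the known method of small eigenvalue variation [BBEK, BE], and is proved here in full.

*Proof.* Assume (1). Put $M=N^n$. List the sums $\theta_{j_1}+\dots+\theta_{j_n}$ modulo $1$, with multiplicity, as $0\le t_1\le\dots\le t_M<1$. For $\ell\neq0$, the measure $m_n=M^{-1}\sum_j\delta_{t_j}$ satisfies

$$
\int e^{2\pi i\ell t}\,dm_n(t)=\Big(\frac1N\sum_{j=1}^Ne^{2\pi i\ell\theta_j}\Big)^n\longrightarrow0,
$$

because the numbers being averaged have modulus one and are not all equal. So $m_n$ converges weakly to Lebesgue measure. Hence $m_n([0,s])\to s$ for $0\le s<1$, uniformly in $s$ by monotonicity. Since $m_n([0,t_j))<j/M\le m_n([0,t_j])$, we get $\max_j|t_j-j/M|\to0$.

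Fix $h\in\mathcal F_k$. Up to the order of the blocks, its image in $\mathcal F_{k+n}$ is $h_n(t)=\bigoplus_jh(t+t_j)$. Round $t$ to a multiple of $1/M$ and replace $t_j$ by $j/M$. By uniform continuity of $h$, there are numbers $\varepsilon_n\to0$ such that

$$
\text{every }h_n(t)\text{ is within }\varepsilon_n\text{ of a unitary conjugate of }K_n=\bigoplus_{j=1}^Mh(j/M). \tag{6}
$$

*Simplicity.* If $h\ne0$, then $\|K_n\|\to\|h\|>0$. By (6), for large $n$ the function $h_n$ vanishes nowhere, so it generates $\mathcal F_{k+n}$ as an ideal. An ideal $I\ne\mathcal F$ therefore meets each $\mathcal F_k$ in $0$. The quotient map is then isometric on each $\mathcal F_k$, and so $I=0$.

*Unique trace.* On $\mathcal F_{k+n}$, any tracial state $\sigma$ is the integral of $\operatorname{tr}$ against a probability measure on $\mathbb T$. By (6), $|\sigma(h)-\operatorname{tr}K_n|\le\varepsilon_n$. The Riemann sums $\operatorname{tr}K_n$ tend to $\tau(h)$, so $\sigma=\tau$.

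*Real rank zero.* It suffices to approximate a smooth self-adjoint $h\in\mathcal F_k$. Given $\varepsilon>0$, choose $n\ge1$ with $\varepsilon_n<\varepsilon$, and put $d=N^{k+n}$.

A Hermitian $d\times d$ matrix with a repeated eigenvalue has the form $c1_L\oplus Y$. Here $L$ is a complex $2$-plane, $c\in\mathbb R$, and $Y$ is Hermitian on $L^\perp$. The triples $(L,c,Y)$ form a manifold of real dimension $4(d-2)+1+(d-2)^2=d^2-3$. So the smooth map

$$
(L,c,Y,t)\mapsto(c1_L\oplus Y)-h_n(t)
$$

has image of measure zero in the $d^2$-dimensional space of Hermitian matrices. Choose a Hermitian $C$ outside this image with $\|C\|<\varepsilon$.

Then $h_n(t)+C$ has distinct eigenvalues $\lambda_1(t)<\dots<\lambda_d(t)$ for every $t$. Its spectral projections $p_j(t)$ are therefore continuous on $\mathbb T$. Let $\kappa_1\le\dots\le\kappa_d$ be the eigenvalues of $K_n$. By (6) and the min–max principle, $|\lambda_j(t)-\kappa_j|<2\varepsilon$. The self-adjoint element $\sum_j\kappa_jp_j$ has finite spectrum and lies within $3\varepsilon$ of $h$.

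*The converses.* Suppose (1) fails. Choose $m\ge1$ with $m(\theta_j-\theta_1)\in\mathbb Z$ for all $j$, and define $u\in\mathcal F_0$ by $u(t)=e^{2\pi imt}$. Its image in $\mathcal F_k$ is $e^{2\pi im(t+k\theta_1)}1$. So $u$ is a nonscalar central unitary, and $\mathcal F$ is not simple.

The tracial state $x\mapsto\tau((1+\operatorname{Re}u)x)$ takes the value $1/2$ at $u$, whereas $\tau(u)=0$. So the tracial state is not unique.

Finally, a projection $p\in\mathcal F_k$ has constant rank, so $\tau(u^*p)=0$. By functional calculus, every projection in $\mathcal F$ is a limit of projections in $\bigcup_k\mathcal F_k$. The functional $x\mapsto\tau(u^*x)$ thus vanishes on all projections, but not on $u$. The projections do not span a dense subspace, so $\mathcal F$ does not have real rank zero. ∎

**Remark.** The inclusion $\mathcal F_k\subset\mathcal F_{k+1}$ multiplies the winding number of the determinant of a unitary by $N$. Hence $K_1(\mathcal F)\cong\mathbb Z[1/N]$. Theorem 9.5 in the 2007 arXiv text of [M] states that $K_1(\mathcal F)\cong\mathbb Z$ and deduces that $\mathcal F$ is a Bunce–Deddens algebra. Those two assertions are incorrect. The theorems proved above do not depend on them.
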